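\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[A short proof of energy balance in 2D]{A short proof of energy balance for forced two-dimensional ideal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{LN22}, Lopes Filho and Nussenzveig Lopes showed that vanishing viscosity limits of forced flows on the two-dimensional torus obey the energy balance, provided that the initial vorticity lies in $L^p$, $p>1$, and the curl of the force is suitably bounded. We give a short proof of their theorem. One estimate for the high Fourier modes yields both the strong convergence of the velocity and the vanishing of the dissipation. Neither the enstrophy equation nor a Gagliardo--Nirenberg inequality is needed.
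\end{abstract}

\maketitle

\section{Introduction}

This note concerns the energy of those weak solutions of the two-dimensional Euler equations which arise from Navier--Stokes flows as the viscosity $\nu$ tends to zero. Cheskidov {\it et al.} \cite{CLNS16} showed that, without forcing, such solutions have constant energy if the initial vorticity is in $L^p$ for some $p>1$. The forced version of this result is the main theorem of \cite{LN22}. Two facts have to be proved: the velocities converge strongly, and the viscous dissipation tends to zero. In \cite{LN22} the second fact takes up most of the paper. It is obtained from a Gagliardo--Nirenberg inequality and a detailed study of a nonlinear differential inequality for the enstrophy.

Other routes have since become available. Jin {\it et al.} \cite{JLLN25}, extending \cite{LMP21}, proved that strong convergence implies energy balance when the forces are bounded in $L^2_tL^2_x$. Dissipation was ruled out for vortex sheets of distinguished sign by De Rosa and Park \cite{DP24,DP25}, and by Elgindi {\it et al.} \cite{ELN26}, who allow forcing. These arguments rest on the enstrophy balance and treat an initial time interval separately. The work closest to ours is that of Barker, Lopes Filho and Nussenzveig Lopes \cite{BLN26}, on dissipation away from a no-slip boundary. They keep the viscous term $\nu\iint|\nabla|\omega|^{p/2}|^2$ in a localized $L^p$ estimate for the vorticity $\omega$, and then conclude with a Gagliardo--Nirenberg inequality. They also remark that a force with curl bounded in $L^1_tL^p_x$ can be included.

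We keep that viscous term too, but we write it as a bound for $\nabla\omega$ in $L^p$. The point is that $\nabla\omega$ controls the dissipation in exactly the way that $\omega$ controls the energy: in both cases one takes an $H^{-1}$ norm. The compactness of $L^p$ in $H^{-1}$, which is needed for strong convergence in any case, therefore disposes of the dissipation as well, and the two halves of the problem become a single estimate, \eqref{high} below. Apart from the classical theory at fixed viscosity, it requires only the inequalities of H\"older and Hausdorff--Young. What remains involves finitely many Fourier modes, so elliptic $L^p$ regularity and the Aubin--Lions lemma are not needed either.

The individual tools are old. Removing the weight from a weighted gradient estimate by H\"older's inequality is a standard device, see \cite{BG89}, and the regularity $\omega\in L^2_tW^{1,p}_x$ for fixed $\nu$ is already noted in \cite{LN22}. Separating low from high frequencies goes back to Nash \cite{Nash58}, and was used for this problem, in other ways, in \cite{DP25,ELN26}. Our contribution is the shorter argument obtained by combining them.

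\section{Preliminaries}

Fix $T>0$. We give $\T^2=(\mathbb{R}/2\pi\mathbb{Z})^2$ its normalized Lebesgue measure, and write $\|\cdot\|_p$ for the norm of $L^p(\T^2)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\T^2)$. The space $L^r((0,T);L^p(\T^2))$ is abbreviated to $L^r_tL^p_x$. The equations of motion, with pressure $q$, are
\begin{equation}\label{NS}
\partial_t u+(u\cdot\nabla)u+\nabla q=\nu\Delta u+F,\qquad \dv u=0,\qquad u(0)=u_0 .
\end{equation}
This is the Euler system if $\nu=0$ and the Navier--Stokes system if $\nu>0$. Throughout, $u_0\in L^2(\T^2)$ is divergence-free and $F\in L^1_tL^2_x$. The three definitions below are those of \cite{LN22}.

\begin{definition}
A divergence-free field $u\in C([0,T);L^2(\T^2))$ is a {\em weak solution} of the Euler equations with data $(u_0,F)$ if
\[
\int_0^T\big\langle u,\partial_t\Phi+(u\cdot\nabla)\Phi\big\rangle+\langle F,\Phi\rangle\dd t+\langle u_0,\Phi(0)\rangle=0
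\]
for all divergence-free $\Phi\in C^\infty_c([0,T)\times\T^2)$.
\end{definition}

\begin{definition}
A weak solution is {\em energy balanced} if
\begin{equation}\label{balance}
\|u(t)\|_2^2=\|u_0\|_2^2+2\int_0^t\langle F,u\rangle\dd s\qquad\text{for all } t\in[0,T).
\end{equation}
\end{definition}

For fixed $\nu>0$ we rely on the classical well-posedness theory, see \cite{Temam77,Temam95}. System \eqref{NS} has exactly one weak solution in $L^\infty_tL^2_x\cap L^2_tH^1_x$. This solution belongs to $C([0,T];L^2(\T^2))$, and it depends continuously, in that space, on $(u_0,F)\in L^2\times L^1_tL^2_x$. It is smooth on $[0,T]\times\T^2$ when the data are smooth. If $u^\nu$ denotes the solution with data $(u_0^\nu,F^\nu)$ and $\omega^\nu=\curl u^\nu$, then, for all $t\in[0,T]$,
\begin{equation}\label{NSbalance}
\|u^\nu(t)\|_2^2+2\nu\int_0^t\|\omega^\nu\|_2^2\dd s=\|u_0^\nu\|_2^2+2\int_0^t\langle F^\nu,u^\nu\rangle\dd s .
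\end{equation}

\begin{definition}\label{realizable}
A weak solution $u$ of the Euler equations with data $(u_0,F)$ is {\em physically realizable} if there are Navier--Stokes solutions $u^\nu$, with data $(u_0^\nu,F^\nu)$, such that, as $\nu\to0$,
\begin{enumerate}
\item[(a)] $u^\nu\rightharpoonup u$ weakly-$\ast$ in $L^\infty_tL^2_x$;
\item[(b)] $F^\nu\rightharpoonup F$ weakly in $L^1_tL^2_x$;
\item[(c)] $u^\nu_0\to u_0$ strongly in $L^2(\T^2)$.
\end{enumerate}
The family $\{u^\nu\}$ is then called a {\em physical realization} of $u$.
\end{definition}

With this terminology, the result is as follows.

\begin{theorem}\label{main}
Let $\{u^\nu\}$ be a physical realization of $u$, and set $\omega_0^\nu=\curl u_0^\nu$ and $g^\nu=\curl F^\nu$. Suppose that, for some $p>1$,
\begin{equation}\label{hyp}
\limsup_{\nu\to0}\Big(\|\omega_0^\nu\|_p+\|g^\nu\|_{L^1_tL^p_x}\Big)<\infty .
\end{equation}
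Then
\begin{equation}\label{limits}
\lim_{\nu\to0}\ \sup_{0\le t<T}\|u^\nu(t)-u(t)\|_2=0,\qquad
\lim_{\nu\to0}\ \nu\int_0^T\|\omega^\nu\|_2^2\dd t=0,
\end{equation}
and $u$ is energy balanced.
\end{theorem}

In \cite[Theorem 2.1]{LN22} it is assumed that $\omega_0^\nu\to\curl u_0$ in $L^p$ and that $g^\nu$ is bounded in $L^1_tL^p_x\cap L^\infty_tL^2_x$. These assumptions imply \eqref{hyp}, so that result is contained in Theorem \ref{main}.

\section{Proof of Theorem \ref{main}}

Lowering $p$ preserves \eqref{hyp}, so we take $1<p<2$. It suffices to argue along an arbitrary sequence $\nu\to0$. After discarding finitely many terms, we have $\nu\le1$ and
\begin{equation}\label{M}
1+\|\omega_0^\nu\|_p+\|g^\nu\|_{L^1_tL^p_x}\le M,\qquad
\sup_{0\le t\le T}\|u^\nu(t)\|_2+\|F^\nu\|_{L^1_tL^2_x}\le M,
\end{equation}
with $M$ independent of $\nu$. The second bound holds because the sequences in (a) and (b) of Definition \ref{realizable} are bounded in norm.

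Let $\hat h(k)=\int_{\T^2}h\,e^{-ik\cdot x}\dd x$ for $k\in\mathbb{Z}^2$. For $N\ge1$, let $P_N$ be the orthogonal projection onto the modes $|k|\le N$, and let $Q_N=I-P_N$. Recall that a divergence-free field $u$ and its curl $\omega$ satisfy
\begin{equation}\label{BS}
|\hat\omega(k)|=|k|\,|\hat u(k)| .
\end{equation}
We will show that both limits in \eqref{limits} hold for the low modes, and that the high modes contribute little, uniformly in $\nu$. We start with the low modes.

\begin{lemma}\label{low}
For each fixed $N$,
\[
\lim_{\nu\to0}\ \sup_{0\le t<T}\|P_Nu^\nu(t)-P_Nu(t)\|_2=0,\qquad
\lim_{\nu\to0}\ \nu\int_0^T\|P_N\omega^\nu\|_2^2\dd t=0.
\]
\end{lemma}

\begin{proof}
The second claim is clear, since $\|P_N\omega^\nu\|_2\le NM$ by \eqref{BS}. For the first, let $\phi$ be a divergence-free trigonometric polynomial, possibly constant. The functions $a^\nu(t)=\langle u^\nu(t),\phi\rangle$ are uniformly bounded, and testing \eqref{NS} with $\phi$ gives, for $s<t$,
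\[
|a^\nu(t)-a^\nu(s)|\le\big(M^2\|\nabla\phi\|_\infty+M\|\Delta\phi\|_2\big)(t-s)+\int_s^t|\langle F^\nu,\phi\rangle|\dd\tau .
\]
By (b), the sequence $\langle F^\nu,\phi\rangle$ converges weakly in $L^1(0,T)$, so it is uniformly integrable by the Dunford--Pettis theorem \cite[Theorem 4.30]{Brezis}. Hence the $a^\nu$ are equicontinuous. By (a), their only possible uniform limit on $[0,T)$ is the continuous function $\langle u(t),\phi\rangle$, and the Arzel\`a--Ascoli theorem shows that they converge to it uniformly. Now let $\phi$ run through an orthonormal basis of the finite-dimensional space of divergence-free fields in the range of $P_N$.
\end{proof}

The main estimate concerns the high modes. Define
\[
\eps_N=\Big(\sum_{|k|>N}|k|^{-\frac{2p}{2-p}}\Big)^{\frac{2-p}{2p}} .
\]
Since $p>1$ we have $2p/(2-p)>2$. The series therefore converges, and $\eps_N\to0$ as $N\to\infty$.

\begin{proposition}\label{tail}
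For all $\nu$, all $N\ge1$ and all $t\in[0,T]$,
\begin{equation}\label{high}
\|Q_Nu^\nu(t)\|_2^2+2(p-1)\,\nu\int_0^t\|Q_N\omega^\nu\|_2^2\dd s\le\eps_N^2M^2 .
\end{equation}
\end{proposition}

\begin{proof}
The viscosity is fixed, so we omit the superscript $\nu$ in this proof. Of the two bounds in \eqref{M}, only the first will be used.

\begin{step}\label{s1}
If the data are smooth, then
\begin{equation}\label{Lp}
\|\omega(t)\|_p^2+2(p-1)\,\nu\int_0^t\sum_{j=1}^2\|\partial_j\omega\|_p^2\dd s\le M^2 .
\end{equation}
\end{step}

Set $\rho=(1+\omega^2)^{1/2}$ and $y(t)=\|\rho(t)\|_p\ge1$. We multiply the vorticity equation
\[
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega+g
\]
by $\omega\rho^{p-2}$ and integrate over $\T^2$. The multiplier is the derivative of $\rho^p/p$ with respect to $\omega$, so the transport term integrates to zero. Its own derivative is $\rho^{p-2}+(p-2)\omega^2\rho^{p-4}\ge(p-1)\rho^{p-2}$. Hence
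\[
y^{p-1}y'+(p-1)\,\nu\int_{\T^2}\rho^{p-2}|\nabla\omega|^2\dd x\le\int_{\T^2}|g|\,\rho^{p-1}\dd x\le\|g\|_p\,y^{p-1}.
\]
H\"older's inequality, applied to $|\partial_j\omega|^p=(\rho^{p-2}|\partial_j\omega|^2)^{p/2}(\rho^p)^{(2-p)/2}$, gives
\[
\|\partial_j\omega\|_p^2\le y^{2-p}\int_{\T^2}\rho^{p-2}|\partial_j\omega|^2\dd x .
\]
Multiplying the differential inequality by $y^{2-p}$, we thus find
\begin{equation}\label{diff}
yy'+(p-1)\,\nu\sum_{j=1}^2\|\partial_j\omega\|_p^2\le\|g\|_p\,y .
\end{equation}
In particular $y'\le\|g\|_p$, so $y(t)\le Y(t):=y(0)+\int_0^t\|g\|_p\dd s$, and the right side of \eqref{diff} is at most $YY'$. We integrate in time and use $\|\omega(t)\|_p\le y(t)$ and $y(0)\le1+\|\omega_0\|_p$. This bounds the left side of \eqref{Lp} by $Y(t)^2\le M^2$.

\begin{step}\label{s2}
If the data are smooth, then \eqref{high} holds.
\end{step}

Let $p'=p/(p-1)$. The Hausdorff--Young inequality \cite[Chapter 8]{Folland} states that $\|\hat h\|_{\ell^{p'}}\le\|h\|_p$. Together with H\"older's inequality, with exponents $p/(2-p)$ and $p'/2$, it gives
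\begin{equation}\label{HY}
\sum_{|k|>N}\frac{|\hat h(k)|^2}{|k|^2}\le\eps_N^2\|\hat h\|_{\ell^{p'}}^2\le\eps_N^2\|h\|_p^2 .
\end{equation}
Take first $h=\omega$, recalling \eqref{BS}, and then $h=\partial_j\omega$, summing over $j$. We obtain
\[
\|Q_Nu\|_2^2\le\eps_N^2\|\omega\|_p^2,\qquad
\|Q_N\omega\|_2^2\le\eps_N^2\sum_{j=1}^2\|\partial_j\omega\|_p^2 .
\]
Thus \eqref{high} follows on multiplying \eqref{Lp} by $\eps_N^2$.

\begin{step}\label{s3}
Estimate \eqref{high} holds for general data.
\end{step}

Mollify $u_0$ in $x$, and mollify $F$, extended by zero, in $(t,x)$, using nonnegative kernels of unit mass. This does not increase $\|\omega_0\|_p$ or $\|g\|_{L^1_tL^p_x}$, so the resulting smooth solutions satisfy \eqref{high}. They converge to $u$ in $C([0,T];L^2(\T^2))$, by continuous dependence on the data. The left side of \eqref{high} equals
\[
\sum_{|k|>N}\Big(|\hat u(t,k)|^2+2(p-1)\,\nu|k|^2\int_0^t|\hat u(s,k)|^2\dd s\Big),
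\]
and each term of this series passes to the limit. Fatou's lemma finishes the proof.
\end{proof}

We can now prove the theorem. By Lemma \ref{low}, every Fourier coefficient of $u^\nu(t)$ converges to that of $u(t)$. So \eqref{high} and Fatou's lemma give $\|Q_Nu(t)\|_2\le\eps_NM$ for all $t\in[0,T)$. Adding the low and the high modes, we find
\begin{gather*}
\limsup_{\nu\to0}\ \sup_{0\le t<T}\|u^\nu(t)-u(t)\|_2\le2\eps_NM,\\
\limsup_{\nu\to0}\ \nu\int_0^T\|\omega^\nu\|_2^2\dd t\le\frac{\eps_N^2M^2}{2(p-1)} .
\end{gather*}
Letting $N\to\infty$ proves \eqref{limits}. Finally, fix $t\in[0,T)$ and write
\[
\int_0^t\langle F^\nu,u^\nu\rangle\dd s-\int_0^t\langle F,u\rangle\dd s
=\int_0^t\langle F^\nu,u^\nu-u\rangle\dd s+\int_0^t\langle F^\nu-F,u\rangle\dd s .
\]
The first term on the right tends to zero by \eqref{M} and \eqref{limits}. The second tends to zero by (b), since $\mathbf{1}_{(0,t)}u\in L^\infty_tL^2_x$. Using also (c) and \eqref{limits}, we let $\nu\to0$ in \eqref{NSbalance} and arrive at \eqref{balance}. \qed

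\section{Conclusion}

Although the proof needs only $\eps_N\to0$, it also gives a rate. For $1<p<2$, comparison with an integral shows that $\eps_N^2\le C_pN^{-4(p-1)/p}$. The bound $\|\omega^\nu(t)\|_p\le M$ of Step \ref{s1} survives the approximation in Step \ref{s3}, by weak lower semicontinuity. The H\"older and Hausdorff--Young inequalities then give $\|P_N\omega^\nu\|_2^2\le C_pN^{2(2-p)/p}M^2$. Choosing $N=\nu^{-1/2}$, we get
\[
\nu\int_0^T\|\omega^\nu\|_2^2\dd t\le C_p(1+T)M^2\,\nu^{2(p-1)/p},\qquad 0<\nu\le1,
\]
which is the rate found in \cite{CLNS16} for unforced flow.

The condition $p>1$ enters twice: through the factor $p-1$ in \eqref{Lp}, and through the convergence of the series defining $\eps_N$. Both fail at $p=1$. The argument therefore does not replace those of \cite{DP24,DP25,ELN26} for vortex sheets, nor those of \cite{LMP21,JLLN25} for flows with no a priori bound on the vorticity.

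\end{document}
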